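# An elementary proof of the validity of bootstrap confidence bands for Lévy densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato and Kurisu proved that multiplier and empirical bootstrap bands for the spectral estimator of a Lévy density have asymptotically exact coverage under high-frequency sampling. We give a short, self-contained proof of their Gaussian approximation and bootstrap theorems under their assumptions. It quotes no coupling theorem, high-dimensional central limit theorem or result from empirical process theory. In an addendum we show that their high-level assumption on the law of the increments can be replaced by positivity of the Lévy density.

## 1. The theorem and what is new

### Setting

Let $L$ be a Lévy process with Gaussian variance $\sigma^2$ and Lévy density $\rho$. We observe $Y_j=L_{j\Delta}-L_{(j-1)\Delta}$ for $j\le n$, where $\Delta\to0$ and $n\Delta\to\infty$. Write $Y=Y_1$. Let $P$ be its law and $P_n$ the empirical law, with characteristic functions $\varphi=e^{\Delta\psi}$ and $\hat\varphi$. Put $\rho_k(x)=x^k\rho(x)$. When $\rho_2$ is integrable, the Lévy–Khintchine formula gives
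$$-\psi''(u)=\sigma^2+\int e^{iux}\rho_2(x)\,dx. \tag{1}$$

Take a real integrable kernel $W$ with Fourier transform $\varphi_W$, a bandwidth $h\to0$ and an estimator $\hat\sigma^2$. Set $W_h=h^{-1}W(\cdot/h)$. The spectral estimator is
$$\hat\rho(x)=\frac1{2\pi x^2}\int e^{-iux}\Big\{-\frac1\Delta\Big(\frac{\hat\varphi'}{\hat\varphi}\Big)'(u)-\hat\sigma^2\Big\}\varphi_W(hu)\,du .$$

Fix a nonempty compact set $I\subset\mathbb R\setminus\{0\}$, and write $\|\cdot\|_A$ for the supremum norm on a set $A$. Define
$$K(t)=\frac1{2\pi}\int e^{-ivt}\frac{\varphi_W(v)}{\varphi(v/h)}\,dv,\qquad f_x(y)=y^2K\Big(\frac{x-y}h\Big),$$
$$s^2(x)=\operatorname{Var}_P f_x,\qquad \xi_x=\frac{f_x-Pf_x}{s(x)}.$$
Define $\hat K,\hat f_x,\hat s,\hat\xi_x$ in the same way from $\hat\varphi$ and $P_n$. The proof shows that these objects and $\hat\rho$ are well defined with probability tending to one.

The multiplier and empirical bootstrap processes are
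$$Z^{MB}_x=\frac1{\sqrt n}\sum_{j=1}^n\omega_j\hat\xi_x(Y_j),\qquad Z^{EB}_x=\frac1{\sqrt n}\sum_{j=1}^n\hat\xi_x(Y_j^*).$$
Given the data, the $\omega_j$ are i.i.d. $N(0,1)$ and the $Y_j^*$ are i.i.d. with law $P_n$. For $\tau\in(0,1)$ and $B\in\{MB,EB\}$, let $\hat c^B$ be the conditional $(1-\tau)$-quantile of $\|Z^B\|_I$. The band is
$$\mathcal C^B(x)=\Big[\hat\rho(x)\pm\frac{\hat s(x)\,\hat c^B}{x^2\sqrt n\,\Delta h}\Big],\qquad x\in I.$$

The following conditions are Assumption 4.1 of [KK].

* **(i)** $\int\rho_4<\infty$.
* **(ii)** For some $b\in\mathbb R$, the measure $y^4\,\mathbb P(Y-b\Delta\in dy)$ has a density $g\lesssim\Delta$. Moreover $g\gtrsim\Delta$ on a fixed $\varepsilon_0$-neighbourhood of $I$ that excludes $0$.
* **(iii)** For some $r>0$ and the integer $p$ with $p<r\le p+1$, the derivative $\rho_2^{(p)}$ exists and is $(r-p)$-Hölder on $\mathbb R$.
* **(iv)** $\int W=1$, $\int x^kW=0$ for $1\le k\le p$, and $\int|x|^{p+1}|W|<\infty$. The function $\varphi_W$ is $C^4$ and vanishes outside $[-1,1]$.
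* **(v)** $h\gtrsim\sqrt\Delta$, $\;n^{1/2-\delta}\sqrt{\Delta h}\to\infty$ for some $\delta\in(0,\frac r{2r+3})$, and $h^r\sqrt{n\Delta h\log n}\to0$.
* **(vi)** $|\hat\sigma^2-\sigma^2|\,\|W_h\|_I=o_P((n\Delta h\log n)^{-1/2})$.

**Theorem** ([KK], Theorems 4.1 and 4.2). *Assume (i)–(vi), and put $T_x=\sqrt n\,\Delta h\,x^2(\hat\rho(x)-\rho(x))/s(x)$.*

*(a) For large $n$ there is a centred Gaussian process $G$ with covariance $P(\xi_x\xi_{x'})$ and continuous paths on $I$, hence tight in $\ell^\infty(I)$. It satisfies*
$$\sup_t\big|\mathbb P(\|T\|_I\le t)-\mathbb P(\|G\|_I\le t)\big|\to0 .$$

*(b) For both bootstraps, $\mathbb P(\rho(x)\in\mathcal C^B(x)\ \forall x\in I)\to1-\tau$. The maximal width of the band is $O_P\big(\sqrt{\log n/(n\Delta h)}\big)$.*

### Previous work

Figueroa-López [F] and Konakov and Panov [KP] obtained bands for sieve estimators by extreme value methods. The only proof of the theorem above that I know is that of Kato and Kurisu. The extension to moving averages in [BIO] follows the same scheme.

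That proof goes through ten lemmas, including a VC-type entropy bound that requires four derivatives of $\varphi_W/\varphi(\cdot/h)$. It imports:

* three coupling theorems from [CCK16];
* a maximal inequality from [CCK14a] and an anti-concentration inequality from [CCK14b];
* the Kappus–Reiß bound for empirical characteristic functions [KR];
* the inequalities of Dudley and Borell.

The details for the empirical bootstrap are omitted there.

Other Gaussian and bootstrap approximation theorems are available, such as [CCK17, DZ] and the recent near-optimal results [CCKK, LM]. They are far sharper than what we prove, but quoting them would only move the work elsewhere.

### What is new

Sections 2 and 3 prove the whole theorem without any of these results. Apart from elementary inequalities and basic Fourier analysis, we quote only Kolmogorov's continuity criterion. There are three simplifications.

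1. **One comparison replaces the three coupling theorems.** The linearised statistic, its Gaussian analogue and both bootstrap processes are, in law, sums of $n$ i.i.d. terms. With the test function $\exp(-\lambda\sum_k e^{z_k})$, comparing such sums takes only one-variable Taylor expansions.
2. **No VC property is needed.** A crude Lipschitz bound and a net of polynomial size suffice, so two derivatives of $\varphi_W$ are enough.
3. **The linearisation needs only a variance computation.** We bound an exact remainder on average over frequencies. The one uniform bound required follows from $\hat\varphi(0)=\varphi(0)$ and Cauchy–Schwarz.

Section 4 is not needed for the theorem. It shows that (ii) can be weakened to "$\rho>0$ on $I$".

Several ideas are borrowed. Lindeberg's method was applied to smoothed maxima by Chatterjee [C], and to the bootstrap by Deng and Zhang [DZ]. Exponential weights were used to obtain coordinatewise third moments in [CCK13]. Our test function is the familiar Laplace functional of a partition function, as in [DS]. Lemma 2 is known, and its monotonicity argument comes from Ylvisaker [Y] and [CCK15]. The linear term is that of [NRST, KK], and the variance bound in Step 1 follows [KK].

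## 2. A comparison principle

For a centred random vector $U\in\mathbb R^d$, put $\mu(U)=\max_k\mathbb E\,|U_k|^3e^{3|U_k|}$.

**Lemma 1.** *Let $H(z)=\exp(-\lambda\sum_{k=1}^de^{z_k})$ with $\lambda>0$. Let $U^{(j)}$ and $V^{(j)}$, $j\le n$, be independent copies of centred vectors $U$ and $V$ with $\mu(U),\mu(V)<\infty$. Then, with $C$ an absolute constant,*
$$\Big|\mathbb EH\Big(\sum_jU^{(j)}\Big)-\mathbb EH\Big(\sum_jV^{(j)}\Big)\Big|\le Cn\Big\{\max_{k,l}|\mathbb EU_kU_l-\mathbb EV_kV_l|+\mu(U)+\mu(V)\Big\}.$$

*Proof.* Replace the summands one at a time, conditioning on the others. It then suffices to bound $|\mathbb EH(z+U)-\mathbb EH(z+V)|$ by $C$ times the expression in braces, for each fixed $z$. Put
$$\Lambda=\lambda\sum_ke^{z_k},\qquad \pi_k=\lambda e^{z_k}/\Lambda,\qquad R=\sum_k\pi_k(e^{U_k}-1)>-1 .$$
Uniformly in $\Lambda>0$,
$$H(z+U)=e^{-\Lambda(1+R)}=e^{-\Lambda}\big(1-\Lambda R+\tfrac12\Lambda^2R^2\big)+O(|R|^3).$$
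For $R\ge-\frac12$ this is Taylor's formula, since $\Lambda^3e^{-\Lambda/2}$ is bounded. For $-1<R<-\frac12$ it holds because every term is bounded and $|R|^3\ge\frac18$.

The $\pi_k$ sum to one, so Jensen's inequality gives $\mathbb E|R|^3\le\mu(U)$. We also have $e^x-1=x+x^2/2+O(|x|^3e^{|x|})$ and $(e^x-1)(e^y-1)=xy+O(w^3e^{2w})$, where $w=\max(|x|,|y|)$. Hence
$$\mathbb ER=\tfrac12\sum_k\pi_k\mathbb EU_k^2+O(\mu(U)),\qquad \mathbb ER^2=\sum_{k,l}\pi_k\pi_l\,\mathbb EU_kU_l+O(\mu(U)).$$
Subtract the same expansion for $V$, and use $\Lambda e^{-\Lambda}\le1$ and $\Lambda^2e^{-\Lambda}\le1$. ∎

**Lemma 2.** *If $X_1,\dots,X_d$, $d\ge2$, are jointly Gaussian and each is $N(0,1)$, then $\max_kX_k$ has a density bounded by $5\sqrt{2\log d}$.*

*Proof.* Delete repeated coordinates, so that ties have probability zero. Let $c_{jk}=\mathbb EX_jX_k\le1$, and let $\gamma$ be the standard normal density. The vector $(X_j-c_{jk}X_k)_j$ is independent of $X_k$. So the maximum has density $\gamma A$, where
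$$A(t)=\sum_k\mathbb P\big(X_j-c_{jk}X_k\le(1-c_{jk})t\ \text{ for all } j\big).$$
The function $A$ is nondecreasing and at most $d$. Put $\theta=\sqrt{2\log d}\ge1$. If $|t|>\theta$, then $\gamma(t)A(t)\le d\gamma(\theta)\le1$. If $|t|\le\theta$, then
$$1\ge\int_t^{t+1/\theta}\gamma A\ge\theta^{-1}e^{-3/2}\gamma(t)A(t).$$
Since $e^{3/2}<5$, the claim follows. ∎

Let $n\ge3$ and $\ell=\log n$. Call a continuous random function $\zeta=(\zeta_x)_{x\in I}$ *admissible* if, for all $x,x'\in I$,
$$\mathbb E\zeta_x=0,\qquad \mathbb E\zeta_x^2=1,\qquad |\zeta_x|\le\sqrt n\,\ell^{-7},\qquad \|\zeta_x-\zeta_{x'}\|_{L^2}\le n|x-x'|. \tag{2}$$
Let $S^\zeta$ be $n^{-1/2}$ times the sum of $n$ independent copies of $\zeta$. Let $G^\zeta$ be the centred Gaussian process with the same covariance. Both inherit the last bound in (2). Kolmogorov's criterion, applied after linear interpolation across the gaps of $I$, therefore lets us take $G^\zeta$ continuous.

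**Proposition 3.** *For every admissible $\xi$ there is a distribution function $F$ with the following properties, where $C$ depends only on $I$.*

*(a) $F$ is $C\sqrt\ell$-Lipschitz, and $F(C\sqrt\ell)\ge1-1/n$.*

*(b) Suppose $\zeta$ is admissible and $|\mathbb E\zeta_x\zeta_{x'}-\mathbb E\xi_x\xi_{x'}|\le\ell^{-5}$ on $I\times I$. Then, for both $Z=S^\zeta$ and $Z=G^\zeta$,*
$$\sup_t|\mathbb P(\|Z\|_I\le t)-F(t)|\le C/\sqrt\ell .$$

*Proof.* For $k\ge0$, let $I_k\subset I$ be a $2^{-k}$-net with at most $C2^k$ points. Join each point of $I_{k+1}$ to a nearest point of $I_k$. The largest of the corresponding increments of $Z$ is at most their Euclidean norm, so
$$\mathbb E(\|Z\|_{I_{k+1}}-\|Z\|_{I_k})_+\le Cn2^{-k/2}.$$
Take $J=I_k$ with $n^4\le2^k<2n^4$. Summing over the finer nets and using continuity gives
$$\mathbb E(\|Z\|_I-\|Z\|_J)\le C/n. \tag{3}$$
Let $F$ be the distribution function of $\|G^\xi\|_J$, a maximum of $d=2|J|\le Cn^4$ standard normal variables. Lemma 2 and the union bound $1-F(t)\le de^{-t^2/2}$, $t\ge0$, give (a).

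For (b), put $a=\ell^{-2}\log(nd)$, so that $1/\ell\le a\le C/\ell$. Define
$$H_t(z)=\exp\Big(-\sum_{x\in J}\sum_\pm e^{\ell^2(\pm z_x-t)}\Big).$$
The double sum is at most $1/n$ if $\|z\|_J\le t-a$, and at least $n$ if $\|z\|_J>t+a$. Thus
$$\mathbf 1\{\|z\|_J\le t-a\}-\tfrac1n\le H_t(z)\le\mathbf 1\{\|z\|_J\le t+a\}+\tfrac1n. \tag{4}$$

In law, $(\pm\ell^2Z_x)_{x\in J}$ is a sum of $n$ independent copies of a centred vector $U$ with $n\mathbb EU_k^2=\ell^4$. If $Z=S^\zeta$, then $|U_k|\le\ell^{-5}$. If $Z=G^\zeta$, then $U_k$ is Gaussian with standard deviation $\ell^2/\sqrt n\le\ell^{-5}$, because (2) forces $\sqrt n\ge\ell^7$. In both cases $n\mu(U)\le C\ell^4\ell^{-5}$.

The same applies to $G^\xi$. The covariance term in Lemma 1 also contributes at most $C\ell^4\ell^{-5}$. Hence
$$\sup_t|\mathbb EH_t(Z)-\mathbb EH_t(G^\xi)|\le C/\ell .$$
By (3), $\mathbb P(\|Z\|_I>\|Z\|_J+a)\le C\ell/n$. Combining these two bounds with (4), we get
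$$F(t-3a)-C/\ell\le\mathbb P(\|Z\|_I\le t)\le F(t+2a)+C/\ell .$$
The Lipschitz bound in (a) finishes the proof. ∎

## 3. Proof of the theorem

From now on $n$ is large, and $c,C$ are positive constants independent of $n$. All bounds are uniform in $x,x'\in I$. Put
$$N=n\Delta h,\qquad \epsilon=N^{-1/2}+(\Delta/h)^{1/2}.$$
By (v), $N\ge n^{2\delta}$ and $\Delta/h\le Ch\le CN^{-1/(2r)}$, so $\epsilon$ is bounded by a negative power of $n$. We use (v) only through
$$\Delta\le Ch^2,\qquad \ell^7\epsilon\to0,\qquad h^r\sqrt{N\ell}\to0. \tag{5}$$
Note that $h^{-2}\le C/\Delta=o(n)$. By (i), the first four cumulants of $Y$ are constant multiples of $\Delta$. Hence
$$P(y^2+y^4)\le C\Delta,\qquad P_n(y^2+y^4)=O_P(\Delta). \tag{6}$$

### Step 1. The kernel and the variance

By (1), $\psi''$ is bounded. Since $\psi(0)=0$, on $\Omega=[-1/h,1/h]$ we have
$$|\Delta\psi''|\le C\Delta,\qquad |\Delta\psi'|\le C\Delta/h\le C\sqrt\Delta,\qquad |\Delta\psi|\le C,\qquad c\le|\varphi|\le1. \tag{7}$$
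Because $\Delta\le Ch^2$, the function $m(v)=\varphi_W(v)e^{-\Delta\psi(v/h)}$ and its first two derivatives are bounded uniformly in $n$. It is supported in $[-1,1]$, and $|m|\ge|\varphi_W|$. Two integrations by parts, differentiation under the integral and Plancherel's identity give, respectively,
$$|K(t)|\le\frac C{1+t^2},\qquad |K'(t)|\le C,\qquad \int K^2\ge c. \tag{8}$$
Since $h\le1$ and $I$ is bounded,
$$|f_x(y)|\le\frac{Cy^2}{1+(x-y)^2}\le C\min(1,y^2),\qquad |f_x(y)-f_{x'}(y)|\le\frac{Cy^2|x-x'|}h. \tag{9}$$

Both $Pf_x$ and $\|Y^2-(Y-b\Delta)^2\|_{L^2}$ are $O(\Delta)$. So the triangle inequality in $L^2$ and (ii) give
$$s(x)=\Big(h\int K^2(t)\,g(x-b\Delta-ht)\,dt\Big)^{1/2}+O(\Delta).$$
The integral is at most $C\Delta$. It is also at least $c\Delta$. Indeed, $g(x-b\Delta-ht)\ge c\Delta$ when $|t|\le\varepsilon_0/(2h)$, and by (8) this range carries all but $o(1)$ of $\int K^2$. Since $\Delta=o(\sqrt{\Delta h})$, we obtain
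$$c\,\Delta h\le s^2(x)\le C\,\Delta h. \tag{10}$$

### Step 2. Linearisation

Let $D=\hat\varphi-\varphi$. For every $u$ we have $\mathbb E|D'(u)|^2\le\mathbb EY^2/n$, so
$$h\int_\Omega|D'|^2=O_P(\Delta/n).$$
Since $D(0)=0$, Cauchy–Schwarz gives
$$\|D\|_\Omega^2\le h^{-1}\int_\Omega|D'|^2=O_P\big(\Delta/(nh^2)\big)=O_P(1/n).$$
By (7), $|\hat\varphi|\ge c/2$ on $\Omega$ with probability tending to one, and
$$\|1/\hat\varphi-1/\varphi\|_\Omega+\|\hat K-K\|_{\mathbb R}+\|\hat K'-K'\|_{\mathbb R}=O_P(n^{-1/2}). \tag{11}$$

Put
$$Q=\frac{\hat\varphi'}{\hat\varphi}-\Delta\psi'=\frac{D'-\Delta\psi'D}{\hat\varphi}.$$
The bounds above give $h\int_\Omega|Q|^2=O_P(\Delta/n)$. Apply the identity $(w'/w)'=w''/w-(w'/w)^2$ to $w=\hat\varphi$ and $w=\varphi$, and subtract:
$$\Big(\frac{\hat\varphi'}{\hat\varphi}\Big)'=\Delta\psi''+\frac{D''}\varphi+R,\qquad R=\hat\varphi''\Big(\frac1{\hat\varphi}-\frac1\varphi\Big)-2\Delta\psi'Q-Q^2 .$$
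Here $|\hat\varphi''|\le P_ny^2=O_P(\Delta)$ and $|\Delta\psi'|\le C\sqrt\Delta$. By (11) and Cauchy–Schwarz, $h\int_\Omega|R|=O_P(\Delta/\sqrt n)$.

Insert this decomposition in the definition of $\hat\rho$. Using (1) and $-D''(u)=(P_n-P)(y^2e^{iuy})$, we find
$$x^2\hat\rho(x)=(\rho_2*W_h)(x)+(\sigma^2-\hat\sigma^2)W_h(x)+\frac{(P_n-P)f_x}{\Delta h}+O_P\Big(\frac1{h\sqrt n}\Big).$$
By (iii), $\rho_2(x-ht)$ differs from its Taylor polynomial of degree $p$ at $x$ by $O(|ht|^r)$. So (iv) gives $\rho_2*W_h=\rho_2+O(h^r)$.

Subtract $\rho_2(x)$ and multiply by $\sqrt n\,\Delta h/s(x)\le C\sqrt N$. Write $\xi$ for the random function $(\xi_x(Y))_{x\in I}$, and realise $S^\xi_x$ as $n^{-1/2}\sum_j\xi_x(Y_j)$. Then (vi) and (5) give
$$\|T-S^\xi\|_I=O(h^r\sqrt N)+o_P(\ell^{-1/2})+O_P(\sqrt{\Delta/h})=o_P(\ell^{-1/2}). \tag{12}$$

### Step 3. The estimated covariance

We claim that
$$\sup_{x,x'\in I}\frac{|\operatorname{Cov}_{P_n}(\hat f_x,\hat f_{x'})-\operatorname{Cov}_P(f_x,f_{x'})|}{\Delta h}=O_P(\ell\epsilon)=o_P(\ell^{-6}). \tag{13}$$
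By (6), (9) and (11), we can make three reductions. Each changes the left side by $O_P(\epsilon)$.

* Drop the products of means. Both $Pf_x$ and $P_n\hat f_x$ are $O_P(\Delta)$, so this costs $O_P(\Delta/h)$.
* Replace $\hat f_x\hat f_{x'}$ by $f_xf_{x'}$. They differ by at most $y^4\,O_P(n^{-1/2})$, so this costs $O_P(1/(h\sqrt n))=O_P(\epsilon^2)$.
* Restrict $x,x'$ to an $n^{-2}$-net of $I$ with at most $Cn^2$ points. This costs $O_P(n^{-2}h^{-2})=O_P(1/n)$.

It remains to bound $(P_n-P)w/(\Delta h)$ for at most $Cn^4$ functions $w=f_xf_{x'}$. Each satisfies $|w|\le C$ and $Pw^2\le CPf_x^2\le C\Delta h$. Write
$$\frac{(P_n-P)w}{\Delta h}=\frac{M_w}{\sqrt N},\qquad M_w=\frac1{\sqrt N}\sum_{j=1}^n\big(w(Y_j)-Pw\big).$$
Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\mathbb Ee^{\pm M_w}\le(1+Pw^2/N)^n\le C$. Thus $\mathbb P(\max_w|M_w|>5\ell)\le Cn^4n^{-5}\to0$, which proves (13).

By (10), it follows that
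$$\|\hat s/s-1\|_I+\sup_{x,x'\in I}|P_n(\hat\xi_x\hat\xi_{x'})-P(\xi_x\xi_{x'})|=o_P(\ell^{-6}). \tag{14}$$

### Step 4. Conclusion

*Admissibility.* By (9) and (10), $|\xi_x|/\sqrt n\le CN^{-1/2}=o(\ell^{-7})$. In any normed space, $\big\|u/\|u\|-v/\|v\|\big\|\le2\|u-v\|/\|u\|$. Therefore
$$\|\xi_x-\xi_{x'}\|_{L^2(P)}\le\frac{2\|f_x-f_{x'}\|_{L^2(P)}}{s(x)}\le Ch^{-3/2}|x-x'|.$$
Since $h^{-3/2}=o(n)$, the function $\xi$ is admissible. Let $F$ be given by Proposition 3.

The same two bounds hold for $\hat\xi=(\hat\xi_x(Y_1^*))_{x\in I}$ under $P_n$, with $O_P(1)$ in place of $C$. This follows from (6), (11) and (14), together with
$$\max_j|\hat f_x(Y_j)-f_x(Y_j)|\le O_P(n^{-1/2})\,(nP_ny^4)^{1/2}=O_P(\sqrt\Delta).$$
So there are events $E_n$, determined by the data and with probability tending to one, on which $\hat\xi$ is conditionally admissible and its covariance is within $\ell^{-5}$ of that of $\xi$.

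*Comparison.* Given the data, $Z^{EB}$ has the law of $S^{\hat\xi}$, and $Z^{MB}$ has the law of $G^{\hat\xi}$. By Proposition 3, the distribution functions of
$$\|S^\xi\|_I,\qquad\|G^\xi\|_I,\qquad\|Z^{EB}\|_I,\qquad\|Z^{MB}\|_I$$
are all uniformly within $C/\sqrt\ell$ of $F$. For the last two, this refers to the conditional laws on $E_n$. In particular $\|S^\xi\|_I=O_P(\sqrt\ell)$.

Put $\hat T=Ts/\hat s$. By (12) and (14), both $\|T\|_I$ and $\|\hat T\|_I$ equal $\|S^\xi\|_I+o_P(\ell^{-1/2})$. Since $F$ is $C\sqrt\ell$-Lipschitz, their distribution functions are uniformly within $o(1)$ of $F$. This proves (a), with $G=G^\xi$.

*Coverage and width.* Fix $0<\eta<\min(\tau,1-\tau)$. As $F$ is continuous, there are deterministic $t_\pm$ with $F(t_\pm)=1-\tau\pm\eta$. For large $n$ we have $t_-\le\hat c^B\le t_+$ on $E_n$.

The band covers $\rho$ on $I$ exactly when $\|\hat T\|_I\le\hat c^B$. The coverage probability therefore lies between $1-\tau-\eta-o(1)$ and $1-\tau+\eta+o(1)$, and $\eta$ is arbitrary.

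Finally, $t_+\le C\sqrt\ell$ by Proposition 3(a), and $\|\hat s\|_I=O_P(\sqrt{\Delta h})$. Since $I$ is bounded away from $0$, the maximal width is $O_P(\sqrt{\ell/N})$. This proves (b). ∎

**Remark.** The proof uses only $\varphi_W\in C^2$, and (5) in place of (v). In particular, polynomial growth of $n\Delta h$ is not needed.

## 4. Addendum: condition (ii) can be replaced by positivity

Condition (ii) was used only to obtain (10). Kato and Kurisu verify it under further assumptions, by a separate study of the densities of the increments [KK, Section 4.2]. This study can be avoided, because $K^2$ is band-limited. The formula below appears as a heuristic in [KK, Remark 3.1].

**Proposition 4.** *Under (i) and (iii)–(v), uniformly in $x\in I$,*
$$\frac{s^2(x)}{\Delta h}=x^4\rho(x)\int K^2+o(1).$$
*Consequently the theorem holds with (ii) replaced by the condition that $\rho>0$ on $I$.*

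Here $\rho$ is the version that is continuous off the origin, which exists by (iii). Comparison with (10) shows that, given the other assumptions, (ii) implies this positivity. So the new statement contains the old one.

*Proof.* The bounds (6)–(9) did not use (ii). The finite signed measure $\nu(dy)=y^4P(dy)-\Delta(\rho_4*P)(dy)$ has Fourier transform
$$\varphi_\nu=\varphi^{(4)}-\Delta\psi^{(4)}\varphi=\big\{4\Delta^2\psi'\psi'''+3\Delta^2(\psi'')^2+6\Delta^3(\psi')^2\psi''+\Delta^4(\psi')^4\big\}\varphi .$$
For $|u|\le2/h$ we have $|\psi'(u)|\le C/h$. With $\Delta\le Ch^2$, this gives $|\varphi_\nu(u)|\le C\Delta h\,(|\psi'''(u)|+h)$.

Now $K^2(t)=(2\pi)^{-2}\int_{-2}^2e^{-ivt}(m*m)(v)\,dv$, and $|m*m|\le C$. Hence
$$\Big|\int K^2\Big(\frac{x-y}h\Big)\nu(dy)\Big|\le C\Delta h\int_{-2}^2\big(|\psi'''(v/h)|+h\big)\,dv=o(\Delta h).$$
The last step is dominated convergence: since $\rho_3$ is integrable, $\psi'''$ is bounded and vanishes at infinity. As $(Pf_x)^2\le C\Delta^2=o(\Delta h)$, we obtain
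$$\frac{s^2(x)}{\Delta h}=(\kappa*\rho_4)(x)+o(1),\qquad \kappa(w)=\frac1h\,\mathbb EK^2\Big(\frac{w-Y}h\Big).$$

We have $\kappa\ge0$ and $\int\kappa=\int K^2\le C$. The inequality $w^2\le2(w-Y)^2+2Y^2$, with (6) and (8), gives $w^2\kappa(w)\le Ch$. Splitting the convolution at $|w|=\eta$ yields
$$\Big|(\kappa*\rho_4)(x)-\rho_4(x)\int K^2\Big|\le C\sup_{|w|\le\eta}|\rho_4(x-w)-\rho_4(x)|+Ch\Big(\frac1{\eta^2}\int\rho_4+\frac{\|\rho_4\|_I}\eta\Big).$$
Let $n\to\infty$ and then $\eta\to0$. Continuity of $\rho_4$ proves the formula. If $\rho>0$ on the compact set $I$, the formula and (8) give (10). ∎
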